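# Listing the Smallest Cuts of a Graph in Sublinear Time per Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of listing the $K$ smallest cuts of an undirected, weighted graph with $m$ edges. We give a randomized algorithm that takes $O((m+K\sqrt m)^{1+\epsilon})$ time for any fixed $\epsilon>0$. Earlier algorithms for this problem spend at least linear time on every cut. For cuts within a constant factor $\alpha$ of the minimum, the time is $\tilde O(m+K\min\{\sqrt m,\sqrt K\})$, and it is $\tilde O(m+K)$ when $\alpha<3$. Under the Boolean matrix multiplication conjecture, no combinatorial algorithm can improve the square root or the threshold $3$.

## 1 Introduction

A cut of an undirected, weighted graph $G$ is a partition of its vertices into two sides, and its weight is the total weight of the edges between them. Let $\lambda$ be the least weight of a cut. Many applications need more than one cut of weight $\lambda$. Estimating network reliability, for example, uses all cuts of weight at most $\alpha\lambda$ for a constant $\alpha$ [17], and several minimum $k$-cut algorithms examine cuts in order of weight [32].

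Karger [18] showed that one minimum cut of an $m$-edge, $n$-vertex graph can be found in near-linear time. His algorithm samples a spanning tree that the cut crosses at most twice and then searches all pairs of tree edges implicitly. Bhardwaj, Molina Lovett and Sandlund [9] gave a simple version of this search. Nothing comparable was known for the $K$ smallest cuts. The standard algorithm spends $\tilde O(nm)$ time per cut [32]. Random contraction lists the cuts of weight at most $\alpha\lambda$ in $\tilde O(n^{2\alpha})$ time [20], even when there are very few of them.

In this paper we show that, after roughly the cost of the first cut, each further cut is much cheaper than reading the graph.

* For every fixed $\epsilon>0$, the $K$ smallest cuts of any graph can be listed in $O((m+K\sqrt m)^{1+\epsilon})$ time (Theorem 18).
* For every fixed $\alpha$ and any $x\le\alpha\lambda$, the $K$ cuts of weight at most $x$ can be listed in $\tilde O(m+K\min\{\sqrt m,\sqrt K\})$ time. For $\alpha<3$ the time is $\tilde O(m+K)$ (Theorem 16).
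* A polynomial improvement of the square root, or time $\tilde O(m+K)$ at $\alpha=3$, would give a truly subcubic algorithm for triangle detection (Proposition 19).

The algorithms are combinatorial and correct with high probability. A cut is reported by its exact weight and a short description, from which the side of any vertex can be found in polylogarithmic time. Some implicit description is necessary, since writing out one side can take $\Omega(n)$ time. To the best of our knowledge, these are the first bounds for general $K$ that are sublinear per cut.

Like Karger, we start from a tree that the unknown cut crosses only a few times. Trying all tuples of tree edges is too slow. Instead we write the cut as a symmetric difference of a few local sets, chosen so that omitting any of them gives a lighter cut. Each local set ranges over a product of chains, where submodularity permits a search in time proportional to the output. Heavier cuts are then assembled from lighter ones, and the lighter ones pay for the work.

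Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 gives the decomposition. Sections 5, 6 and 7 list the cuts formed from one, two, and any number of local sets. Section 8 removes the bound on $\alpha$. Section 9 discusses optimality, and Section 10 concludes. Tree sampling is deferred to Appendix A.

## 2 Related Work

Vazirani and Yannakakis [31] listed cuts in order of weight with $\tilde O(n^2m)$ delay. Yeh, Wang and Su [32] reduced the delay to $O(nm\log(n^2/m))$. Both partition the remaining cuts into subproblems and solve these by flows. Baswana, Bhanja and Roy [5] relate the second smallest $s$-$t$ cut to the directed global minimum cut, which can now be found in almost-linear time [12]. Even with such subroutines, the partitioning approach processes the whole graph for every cut.

There are $O(n^{\lfloor2\alpha\rfloor})$ cuts of weight at most $\alpha\lambda$ [18]. Karger and Stein [20], Nagamochi, Nishimura and Ibaraki [26], and Beideman, Chandrasekaran and Wang [6] list them in $n^{O(\alpha)}$ time. More structure is available for $\alpha$ close to $1$. The cactus of minimum cuts can be built in near-linear time [19], and Benczúr [7] represents all cuts for $\alpha<6/5$. The common refinement of the nontrivial cuts can be found in near-linear time for $\alpha\le17/16$ [4]. A very recent preprint [34] also treats near-minimum cuts. Its full text was not available to us, so we make no comparison.

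For a single minimum cut, the time has dropped from $O(m\log^3n)$ [18, 9] to $O(m\log^2n)$ [13], and to $m\,2^{O(\log^*n)}$ with constant success probability [15]. Mukhopadhyay and Nanongkai [24] and Gawrychowski, Mozes and Weimann [14] search pairs of tree edges using Monge matrices and range queries. Sections 5 and 6 can be read as a higher-dimensional, output-sensitive form of their method.

Our main outside tool is the flow-augmentation theorem of Kim, Kratsch, Pilipczuk and Wahlström [21]. Other borrowed ideas are credited where they appear.

## 3 Overview of the Setting

The input graph is connected and has positive integer weights polynomial in $m$. We identify a cut with a vertex set $S$. Its edge set is $\partial S$ and its weight is $c(S)=w(\partial S)$. The weight between disjoint sets is $w(A,B)$. Unless we say otherwise, complementary sets are counted separately and the two trivial sets are included. This changes $K$ by a constant factor. An $s$-$t$ cut contains $s$ and not $t$. The function $c$ is submodular, since

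$$c(X)+c(Y)=c(X\cap Y)+c(X\cup Y)+2w(X\setminus Y,\,Y\setminus X).\tag{1}$$

We treat $\alpha$, $\epsilon$ and parameters derived from them as constants. The notation $\tilde O$ hides a power of $\log m$ whose exponent may depend on them. High probability means $1-m^{-C}$ for any desired constant $C$. Logarithms and probabilities always refer to the size of the original input.

Given a threshold $x$, a cut is *light* if $c(S)\le x$. Sections 4–7 list the light $s$-$t$ cuts of the following kind of graph.

**Definition 1.** Fix constants $\alpha$ and $0<\eta\le1/4$. An *instance* is a weighted graph of size $O(m)$ on a vertex set $\{s,t\}\cup O\cup W$, with numbers $x\le\alpha y$, such that:

1. every nonempty $D\subseteq O$ sends weight at least $y$ to $(\{s,t\}\cup O)\setminus D$;
2. $w(O,W)\le\eta y/4$.

A cut is *very light* if its weight is at most $x-y/2$.

In those sections $K$ is the number of light cuts of the instance, whether or not they separate $s$ from $t$. Running times are claimed for $K\le m^{O(1)}$. The set $W$ is needed only in Section 8, where it holds a few weakly attached vertices. A *step* is any computation that takes $\tilde O((|W|+1)^4)$ time.

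**Definition 2.** A *box* of dimension $d$ consists of a *core* $A$ and $d$ *chains* of nonempty *blocks* $B_{i,1},\dots,B_{i,\ell_i}$. All of these are pairwise disjoint vertex sets. The *member* with coordinates $(a_1,\dots,a_d)$, where $0\le a_i\le\ell_i$, is the union of $A$ and the first $a_i$ blocks of each chain $i$.

Union and intersection of members correspond to coordinatewise maximum $\vee$ and minimum $\wedge$. All our boxes have constant dimension.

We use tree packing through the following standard fact, proved in Appendix A.

**Lemma 3.** *Given $y$ and a graph with minimum cut at least $y$, we can sample a spanning tree $T$ in near-linear time with the following property. Conditioned on an event of high probability, each edge $e$ is in $T$ with probability at most $10w(e)/y$, and every cut $S$ contains $O((c(S)/y)\log m)$ edges of $T$.*

## 4 Decomposing a Cut into Sites

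We first work in a connected unweighted multigraph $H$, in which the unknown cut has at most $p=O(1)$ edges. We choose $H$ at the end of the section.

### 4.1 Boxes and Regions

**Theorem 4** (Kim et al. [21]). *Given a multigraph $H$, vertices $r,z$ and an integer $p$, one can sample a multiset of new edges in $p^{O(1)}(|V(H)|+|E(H)|)$ time with the following property. Each inclusion-minimal $r$-$z$ edge cut of $H$ with at most $p$ edges is a minimum $r$-$z$ cut of the enlarged graph with probability $2^{-O(p\log p)}$.*

**Lemma 5.** *In $O(|E(H)|)$ time we can sample a box of dimension at most $p$ whose members are $r$-$z$ cuts, with the following property. If $Y$ is an $r$-$z$ cut, $|\partial_HY|\le p$, and both sides of $Y$ are connected in $H$, then $Y$ is a member with probability $\Omega(1)$.*

*Proof.* Enlarge $H$ by Theorem 4. If the maximum flow exceeds $p$, return the box whose only member is $\{r\}$. Otherwise take a maximum flow consisting of at most $p$ edge-disjoint paths. Following Picard and Queyranne [27], consider the strongly connected components of the residual graph. Each meets a flow path, because $H$ is connected and unused edges can be traversed both ways.

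Let the core be the component of $r$, and discard the component of $z$. Assign every other component to one path that it meets. The components assigned to a path, in order of first appearance, form a chain.

A minimum cut is a union of components and contains a prefix of each path, so it is a member. Since $\partial_HY$ is inclusion-minimal, $Y$ is a minimum cut with probability $\Omega(1)$. ∎

To apply Lemma 5 in many places at once, we need disjoint regions that contain the sets of interest. The next lemma is a local version of the branching algorithm for important cuts [23, 10]. Let $R\ne\emptyset$ and $r\notin R$. Call $Z$ *$(r,R)$-small* if $r\in Z$, $Z\cap R=\emptyset$, $H[Z]$ is connected, and $|\partial_HZ|\le p$.

**Lemma 6.** *There are $O(1)$ $(r,R)$-small sets such that every $(r,R)$-small set is contained in one of them. They can be found by exploring $H$ from $r$. The exploration meets $O(1)$ vertices of $R$ and takes time linear in the total degree of the other vertices it meets.*

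*Proof.* We describe a recursive procedure on a connected set $A$, initially $\{r\}$. Compute a maximum flow from $A$ to $R$ by augmenting paths, stopping each search at the first vertex of $R$. Give up if the value exceeds $p$. Otherwise let $C$ be the set reachable from $A$ in the residual graph.

While some edge $uv$ with $u\in C$ and $v\notin C$ is unmarked, search the residual graph from $v$, avoiding $C$. If the search meets $R$, mark $uv$. Otherwise add everything it reached to $C$. The set $C$ stays connected and no residual arc leaves it, so it remains a minimum $A$-$R$ cut. Marked edges stay in $\partial_HC$, so there are at most $p$ of them.

Output $C$, and recurse on $C\cup\{v\}$ for each marked edge $uv$ with $v\notin R$. Since $v$ reaches $R$ in the residual graph, the flow value increases. The recursion therefore has depth and branching at most $p$. Each call makes $O(p)$ searches, apart from those that enlarge $C$, and the latter explore disjoint sets. This gives the stated bounds.

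Now suppose a small set $Z$ contains $A$. Then the call does not give up. Since $Z\cap C$ separates $A$ from $R$, submodularity gives $|\partial_H(Z\cup C)|\le|\partial_HZ|$, so $Z\cup C$ is small. If $Z\not\subseteq C$, then $Z$, being connected, contains the outer endpoint $v$ of a marked edge. Continue with the small set $Z\cup C$ in the call on $C\cup\{v\}$. Eventually an output contains $Z$. ∎

Let $H$ contain $s$ and $t$. The *pieces* of a cut $Z$ are the connected components of $H-\partial_HZ$. There are at most $|\partial_HZ|+1$ of them. We isolate one piece with random terminals, in the spirit of isolating cuts [22].

**Lemma 7.** *In expected $\tilde O(|E(H)|)$ time we can sample disjoint connected sets $U$, called regions, that avoid $s$ and $t$. Each has $|\partial_HU|\le p$ and a root $r(U)\in U$. Let $Z$ be an $s$-$t$ cut with $|\partial_HZ|\le p$ and more than two pieces. With probability $\Omega(1/\log m)$, some region $U$ contains a piece $Y$ of $Z$ with $r(U)\in Y$, and no other piece is a subset of $U$.*

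*Proof.* Choose a uniformly random power of two $\nu\le2|E(H)|$. Give each vertex $v\ne s,t$ an independent Poisson number of tokens with mean $\deg(v)/\nu$. Let $R$ consist of $s$, $t$ and the vertices with tokens. For each $r$ with a token, apply Lemma 6 to $r$ and $R\setminus\{r\}$. Call the outputs *candidates* with root $r$. Order the candidates randomly, and keep as regions those that precede every other candidate they intersect.

We first bound the time. Reveal tokens as the exploration from $r$ meets new vertices. A vertex of degree $g$ has no token with probability $e^{-g/\nu}$, and $ge^{-g/\nu}\le\nu(1-e^{-g/\nu})$. So the expected total degree of the revealed vertices outside $R$ is at most $\nu$ times the expected number of revealed vertices in $R$. The exploration thus takes expected time $O(\nu+\deg r)$. It is run with probability at most $\min\{1,\deg(r)/\nu\}$, so the total is $O(|E(H)|)$.

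Next, each vertex $v$ lies in $O(1)$ candidates. To see this, add a vertex $z$ joined by one edge to each vertex of $R$. A candidate contains exactly one vertex of $R$. If it contains $v$, it is therefore $(v,\{z\})$-small with parameter $p+1$. By Lemma 6, each such candidate lies in one of $O(1)$ small sets, and each of these contains at most $p+1$ vertices of $R$. Hence only $O(1)$ roots are involved.

A candidate that intersects a candidate $U$ either lies inside $U$ and contains $r(U)$, or contains an endpoint of an edge of $\partial_HU$. So $U$ intersects $O(1)$ candidates and is kept with constant probability.

Finally, let $Y$ have least total degree among the pieces avoiding $s$ and $t$. With probability $\Omega(1/\log m)$, that total lies in $[\nu,2\nu)$. Then, with constant probability, $Y$ has exactly one token and every other piece meets $R$. In this case some candidate rooted in $Y$ contains $Y$. It contains no second vertex of $R$, so it contains no other piece. ∎

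### 4.2 Layers of Sites

A *site* consists of a region $U$, an *anchor* vertex outside $U$, and a box whose members are nonempty subsets of $U$. Write $U^+$ for $U$ together with the anchor. A cut *splits* a set if it contains some but not all of its vertices. It splits a site if it splits $U^+$. A *layer* is a collection of sites with disjoint regions.

---
**Algorithm 1** Obtain a Base Box and Layers of Sites from $H$

1. Set $H'\leftarrow H$ and $p'\leftarrow p$.
2. Repeat at most $p-1$ times. Sample regions of $H'$ by Lemma 7 with parameter $p'$, and take one of the following actions uniformly at random.
   * *Stop.* Go to step 3.
   * *Merge.* For each region $U$ and each edge of $\partial_{H'}U$, add to $H'$ an edge from $r(U)$ to the endpoint in $U$, omitting loops. Set $p'\leftarrow p'(p'+1)$.
   * *Peel.* Form a layer with one site for each region $U$. Its anchor is the outer endpoint of a random edge of $\partial_{H'}U$. Its box comes from Lemma 5 with parameter $p'$, applied to $H'$ with $r=r(U)$ and all vertices outside $U$ contracted to $z$.
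3. Obtain the *base box* by applying Lemma 5 to $H'$, $s$, $t$ and $p'$. Number the layers $1,\dots,j$ from the last one created to the first.
---

**Lemma 8.** *Algorithm 1 takes expected $\tilde O(|E(H)|)$ time, and every cut $Z$ splits $O(|\partial_HZ|)$ sites. Let $Z$ be an $s$-$t$ cut with $|\partial_HZ|\le p$. With probability $1/\tilde O(1)$, we have $Z=X_0\triangle X_1\triangle\cdots\triangle X_j$, where:*

1. *$X_0$ is a member of the base box;*
2. *for $i\ge1$, $X_i$ is a member of a site of layer $i$, and none of $X_0,\dots,X_{i-1}$ splits this site;*
3. *the edge sets $\partial_HX_i$ are nonempty and partition $\partial_HZ$.*

*Proof.* A merge at most triples the number of edges, which gives the time bound. Regions are disjoint and connected, so a cut $Z$ splits at most $|\partial_{H'}Z|$ of them. A merge therefore multiplies $|\partial_{H'}Z|$ by at most $p'+1$. If $Z$ splits a site, some edge of $\partial_{H'}Z$ has an endpoint in its region. This bounds the number of split sites.

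For the decomposition, maintain an $s$-$t$ cut $Z'$ with $|\partial_{H'}Z'|\le p'$, starting from $Z$. Pieces refer to $Z'$ and $H'$. If there are just two pieces, the correct action is to stop. Lemma 5 then makes $X_0=Z'$ a member of the base box with constant probability.

Otherwise suppose Lemma 7 succeeds, with region $U$ and piece $Y$. Any other piece that meets $U$ also leaves it, and so contains both ends of an edge of $\partial_{H'}U$. If some such piece is on the same side of $Z'$ as $Y$, the correct action is to merge. This joins that piece to $Y$.

If there is no such piece on the same side, the correct action is to peel. All of $U\setminus Y$ lies on the side opposite to $Y$. So does the outer endpoint of some edge of $\partial_{H'}U$: take any edge if $U=Y$, and an edge inside another piece otherwise. With probability at least $1/p'$, this endpoint is the anchor. Each vertex of $U\setminus Y$ is connected within its piece to the outside of $U$. By Lemma 5, $Y$ is then a member of the site with constant probability.

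Record $Y$ as the set $X_i$ of this layer and replace $Z'$ by $Z'\triangle Y$. This removes exactly $\partial_{H'}Y$ from $\partial_{H'}Z'$, which gives property 3. The new cut does not split the connected set $U^+$, so $U^+$ lies inside one piece. From now on pieces only merge, and every set recorded later is a piece. This gives property 2.

Each correct merge or peel reduces the number of pieces, so at most $p-1$ are needed. Each succeeds with probability $\Omega(1/\log m)$. ∎

We now choose $H$ so that omitting any $X_i$ with $i\geq1$ reduces the true weight.

**Lemma 9.** *Given an instance, in $\tilde O(m)$ time we can sample a base box and $j=O(1)$ layers on $\{s,t\}\cup O$ with the following properties.*

*(a) With high probability, every light $s$-$t$ cut splits $O(\log m)$ sites.*

*(b) Let $S$ be a light $s$-$t$ cut and let $\pi=S\cap W$. With probability $1/\tilde O(1)$, the cut $S\setminus W$ decomposes as in Lemma 8, and the cuts*

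$$S_I=\pi\,\triangle\,X_0\,\triangle\,(\triangle_{i\in I}X_i)$$

*satisfy, for all $I\subsetneq J\subseteq\{1,\dots,j\}$,*

$$c(S_I)\le c(S_J)-c(S_I\triangle S_J)+\eta y\le c(S_J)-(1-\eta)y.\tag{2}$$

*In particular, $S_I$ is very light whenever $I\ne\{1,\dots,j\}$.*

*Proof.* Let $G_1$ be the subgraph on $\{s,t\}\cup O$, with an extra edge $st$ of weight $y$. Its minimum cut is at least $y$. The restriction of any light $s$-$t$ cut has weight at most $(\alpha+1)y$ in $G_1$.

Let $H$ consist of a tree $T$ of $G_1$ from Lemma 3, together with an independent sample of the edges of $G_1$. Edge $e$ is sampled with probability $1-\exp(-Cw(e)/y)$, for a constant $C$ chosen below. By Lemma 3 and a Chernoff bound, with high probability every light $s$-$t$ cut contains $O(\log m)$ edges of $H$. Running Algorithm 1 on $H$ therefore gives (a).

Let $Z=S\setminus W$, and call the components of $T-\partial_TZ$ *atoms*. With constant probability there are at most $k=O(\alpha+1)$ atoms. Choose $C$ so that $\exp(-C\eta/(4k^2))\le1/(4k^2)$. Given $T$, with probability at least $1/2$ both of the following hold:

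* every two atoms joined by weight at least $\eta y/(4k^2)$ are joined by a sampled edge;
* at most $4C(\alpha+1)$ sampled edges cross $Z$.

So we may take $p=k+\lceil4C(\alpha+1)\rceil$. We abandon Algorithm 1 if it exceeds its expected time bound by a large polylogarithmic factor. By Markov's inequality, this costs at most half of the success probability.

Suppose all these events occur. Let $D=S_I\triangle S_J$. By property 3 of Lemma 8, $D$ is a nonempty subset of $O$, both $D$ and $S_J\setminus W$ are unions of atoms, and $\partial_HD\subseteq\partial_H(S_J\setminus W)$. An edge of $\partial D\setminus\partial S_J$ therefore joins either $O$ to $W$, or two atoms with no edge of $H$ between them. Each kind has total weight at most $\eta y/4$. Now (2) follows from

$$c(S_I)=c(S_J)-c(D)+2w(\partial D\setminus\partial S_J)$$

and $c(D)\ge y$. ∎

Every cut we handle is a subset of $W$ together with a Boolean combination of $O(1)$ members. We represent it by that subset and the coordinates of the members. For the base box and for each layer, number the vertices so that every region, core and chain is an interval, with blocks in order. Vertices and edges then become points in constant dimension.

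Build range trees on these points, with separate trees for the edges at each vertex of $W$. This takes $\tilde O(m)$ time. One step now suffices to compute the weight between two such sets, or to test whether a cut splits a site. It also suffices to sum random $O(\log m)$-bit vertex labels over a cut. We use this sum as a fingerprint to remove duplicates.

## 5 Cuts that Flip One Site

Let $P$ be a cut that does not split a set $U$, and let $X$ range over a box inside $U$. Then the cuts $P\triangle X$ also form a box. Its chains are unchanged if $U\cap P=\emptyset$, and are all reversed if $U\subseteq P$. In both cases $c(P\triangle X)$ is submodular in the coordinates of $X$.

The next lemma combines the divide-and-conquer search of multidimensional Monge arrays [1] with the trimming idea of Uno [29].

**Lemma 10.** *Let $f$ be submodular on a product of $d=O(1)$ ordered sets with $\ell$ positions in total. The $N$ points with $f\le x$ can be listed using $\tilde O(\ell+N)$ evaluations of $f$ and other operations.*

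*Proof.* The *profile* of a position is the minimum of $f$ over the points that use it. We first show, by induction on $d$, that all profiles and their minimizers can be found with $\tilde O(\ell)$ evaluations. The case $d=1$ is trivial.

Fix a coordinate. By induction, find a minimizer $z$ among the points that use its middle position. If $z'$ uses a lower position, then $z\vee z'$ uses the middle one, so

$$f(z\wedge z')\le f(z')+f(z)-f(z\vee z')\le f(z').$$

Thus lower positions need only be searched among points below $z$. Symmetrically, higher positions need only be searched among points above $z$. The two subproblems share only positions of $z$. Each of the $O(\log\ell)$ levels of this recursion therefore has $O(d\ell)$ positions, which proves the claim.

To list the points, compute all profiles and delete each position whose profile exceeds $x$. No solution is lost. Every remaining position is used by a solution, so at most $dN$ positions remain. If at most one point remains, we are done. Otherwise halve the longest ordered set and recurse on both halves.

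Each call other than the first costs $\tilde O(1)$ per solution of its parent. Calls at the same depth have disjoint sets of solutions, and the depth is $O(d\log\ell)$. ∎

## 6 Cuts that Flip Two Sites

We now list light cuts $P\triangle X\triangle Y$, where $X$ and $Y$ come from two layers. Applying Lemma 10 to every pair of sites is too slow, because one large site may be adjacent to many others. The cost of a pair should depend only on the number of edges between them.

To achieve this we replace large parts of a box by their minima. These minima can be read from a list of light members only as long as the search stays among light members. The next lemma makes that possible. Write $\langle\mathcal C\rangle$ for the closure of a family $\mathcal C$ under union and intersection.

**Lemma 11.** *Let $\mathcal L$ be a list of members of a box, each of weight at most $x$, and let $\gamma>0$ be constant. In $\tilde O(|\mathcal L|)$ steps we can partition $\mathcal L$ into $\tilde O(1)$ classes $\mathcal C$ such that the weights within each $\langle\mathcal C\rangle$ differ by at most $\gamma x$.*

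*Proof.* We use induction on the number $d$ of coordinates that vary within $\mathcal L$, for all $x$ and $\gamma$ at once.

Choose a pivot $X^*\in\mathcal L$ with median coordinate sum. Recurse on the proper subsets of $X^*$ and on its proper supersets. The pivot and the members incomparable with it stay at the current node. This gives a tree of depth $O(\log|\mathcal L|)$. For any two nodes of equal depth, every member at one is contained in every member at the other.

We claim that the members at each node can be split into $\tilde O(1)$ classes whose closures vary in weight by at most $\gamma x/3$. Given this, number the classes at each node and choose a representative $X$ of each. Unite the classes that have the same depth, the same number, and the same value of $\lfloor3c(X)/(\gamma x)\rfloor$. By the containment property, the closure of a united class is the union of the individual closures. Its weights therefore differ by at most $\gamma x$.

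To prove the claim, put $X^*$ in a class of its own. If $d\le1$, nothing else stays at the node. Otherwise group the other members $X$ by the set $I$ of coordinates in which $X$ is strictly below $X^*$. This is a nonempty proper subset of the varying coordinates. Within a group, the sets $X\cap X^*$ vary in fewer than $d$ coordinates, and so do the sets $X\cup X^*$. By (1), all of them have weight at most $2x$.

Apply the induction hypothesis to both families with $\gamma'=\gamma/(12+6d)$, and refine the group by the two resulting classes. The maps $X\mapsto X\cap X^*$ and $X\mapsto X\cup X^*$ preserve unions and intersections. On the closure of a refined group, $c(X\cap X^*)$ and $c(X\cup X^*)$ thus vary by at most $2\gamma'x$ each.

It remains to control the last term of (1). Let $E_i(X)$ be the set of edges of $\partial X^*$ that touch a block of chain $i$ on which $X$ and $X^*$ differ. Refine once more by the values $\lfloor w(E_i(X))/(\gamma'x)\rfloor$. There are $O(1)$ possibilities, since $c(X^*)\le x$. Each value depends on one coordinate, so it is also constant on the closure. On the closure, the sets $E_i(X)$ for fixed $i$ are nested, and hence differ by weight less than $\gamma'x$.

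The edges between $X^*\setminus X$ and $X\setminus X^*$ are exactly

$$\Big(\bigcup_{i\in I}E_i(X)\Big)\cap\Big(\bigcup_{i\notin I}E_i(X)\Big).$$

Their weight therefore varies by at most $d\gamma'x$. By (1), $c(X)$ varies by at most $(4+2d)\gamma'x=\gamma x/3$. ∎

Let $\beta$ be a box inside a set $U$ that $P$ does not split. In our uses, either $\beta$ belongs to a site with region $U$, or $\beta$ is the base box, $U=\{s\}\cup O$ and $P\subseteq W$. Given the list of all members $X$ with $P\triangle X$ light, we *prepare* $\beta$ for $P$ as follows.

1. Store the list in a range tree, by coordinates and by the weight $c(P\triangle X)$.
2. Apply Lemma 11 with $\gamma=1/(2\alpha)$ to the very light cuts $P\triangle X$. Since $\gamma x\le y/2$, the closure of each class stays within the list.
3. Sort each class $\mathcal C$ by each coordinate, and store all suffix meets and prefix joins.

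Preparation takes $\tilde O(1)$ steps per listed member. Every element of $\langle\mathcal C\rangle$ is a join of meets of elements of $\mathcal C$. So the least element of $\langle\mathcal C\rangle$ above a point $a$ is

$$\bigvee_i\ \bigwedge\{X\in\mathcal C:\ \text{coordinate } i\text{ of }X\text{ is at least }a_i\},\tag{3}$$

and no such element exists if one of these sets is empty. The tables give (3), and dually the greatest element below $a$, in $O(1)$ steps.

**Lemma 12.** *Let $\beta$ be prepared for $P$. Let $\sigma$ be a site with region $U'$ that $P$ does not split. Call $(X,Y)$ compatible if $X$ is a member of $\beta$ that does not split $\sigma$, and $Y$ is a member of $\sigma$. Suppose we are given the $q$ edges that have an endpoint in $U$ and an endpoint in $U'$, possibly the same one. We can list some number $N$ of compatible pairs with $P\triangle X\triangle Y$ light:*

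*(a) in $\tilde O(q+|U'|+N)$ steps, including all those with $P\triangle X$ very light;*

*(b) in $\tilde O(1+q+N)$ steps if the box of $\sigma$ is also prepared, including all those with both $P\triangle X$ and $P\triangle Y$ very light.*

*Proof.* A compatible $X$ either contains $U'^+$ or avoids it. Each case restricts the coordinates of $X$ to intervals, possibly empty. Every vertex of $U\cap U'$ is an endpoint of a given edge, so these intervals can be found in $O(1+q)$ steps. Treat the two cases separately.

In either case, the blocks on which $X$ varies avoid $U'$. The cuts $P\triangle X\triangle Y$ therefore form a box, after possibly reversing all chains of $X$, all chains of $Y$, or both. We use this order on pairs.

*Cells.* Break each chain of $\beta$ at the blocks that contain an endpoint of a given edge. A *cell* is a product of the resulting coordinate intervals. In case (b), do the same for $\sigma$. In case (a), let each member of $\sigma$ be its own cell. Only the given edges can lie in $\partial X\cap\partial Y$, so

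$$c(P\triangle X\triangle Y)-c(P\triangle X)-c(P\triangle Y)\tag{4}$$

depends only on the cells of $X$ and $Y$.

For a pair of cells $z$, let $h(z)$ be the minimum of $c(P\triangle X\triangle Y)$ over $z$. The map from pairs to their cells preserves joins and meets, so $h$ is submodular.

Call $z$ *known* if each of its cells in a prepared box contains a listed member. The lightest member of such a cell is then listed. By (4), range-minimum queries give a minimizing pair for $z$, and hence $h(z)$. Range reporting gives the light pairs in $z$ at $O(1)$ steps each, using only listed members on each prepared side.

*A lattice of known cells.* Fix a class $\mathcal C$ of $\beta$, and in case (b) a class $\mathcal C'$ of $\sigma$. Let $\Lambda$ consist of the cell pairs that contain some $(X,Y)$ with $X\in\langle\mathcal C\rangle$, and in case (b) $Y\in\langle\mathcal C'\rangle$. Then $\Lambda$ is a sublattice, and all its elements are known.

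By (3) and its dual, we can test whether $\Lambda$ is empty and find its least and greatest elements. For any $z$ between these two, we can also find the least element $\bar z\in\Lambda$ above $z$. To do so, round the lowest point of $z$ up to the closures and take its cells.

*Extension.* We extend $h$ from $\Lambda$ to this whole interval by a standard device [28]. Let $|z|$ be the sum of the cell coordinates, and let $M$ exceed $x$ plus the total edge weight. Put

$$g(z)=h(\bar z)+M(|\bar z|-|z|).$$

On $\Lambda$, the function $h+M|\cdot|$ is increasing and submodular. Also $\overline{z\vee z'}=\bar z\vee\bar z'$ and $\overline{z\wedge z'}\le\bar z\wedge\bar z'$. Hence $g$ is submodular. Moreover, $g(z)\le x$ exactly when $z\in\Lambda$ and $h(z)\le x$.

Apply Lemma 10 to $g$, and report the light pairs in each cell pair found. The number of positions is $O(q+|U'|)$ in case (a) and $O(1+q)$ in case (b). Every cell pair found yields at least one output. Repeating this for the $\tilde O(1)$ choices of classes finds all required pairs, and reports each pair $\tilde O(1)$ times. ∎

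**Lemma 13.** *Fix a cut $P$ and two layers, and consider only sites that $P$ does not split. Let $N_1$ be the number of their members $X$ with $P\triangle X$ light. In $\tilde O(m+N_1+N_2)$ steps we can list some number $N_2$ of compatible pairs $(X,Y)$, from the first and second layer respectively, with $P\triangle X\triangle Y$ light. They include all such pairs with $P\triangle X$ and $P\triangle Y$ very light.*

*Proof.* List the $N_1$ members by Lemma 10 and prepare every site. Say that a site of the first layer *interacts* with a site of the second if some edge touches both regions, or if the first region contains the anchor of the second site. Regions within a layer are disjoint. So there are $O(m)$ interacting pairs, and their values of $q$ sum to $O(m)$. Apply Lemma 12(b) to each.

For any other pair of sites, all pairs of members are compatible, and

$$c(P\triangle X\triangle Y)=c(P\triangle X)+c(P\triangle Y)-c(P).$$

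Sort the listed members of each site by weight, and sort the sites by their lightest listed members. Enumerate the pairs of sites whose lightest members make the right-hand side at most $x$. Skip the $O(m)$ interacting pairs. Each remaining pair yields at least one output, and the sorted lists give its outputs at constant cost each. ∎

## 7 Cuts that Flip Any Number of Sites

Let $I=\{i_1<\dots<i_r\}$ be a set of layers. An *$I$-configuration* is a sequence $(\pi,X_0,X_{i_1},\dots,X_{i_r})$, where $\pi\subseteq W$, $X_0$ is a member of the base box, and each later $X_i$ is a member of a site of layer $i$. Its cut is the symmetric difference of its entries. We require two things:

* every prefix, from $(\pi,X_0)$ up to the whole sequence, has a light cut;
* the site of each $X_i$ with $i\geq1$ is not split by the cut of the preceding prefix.

**Proposition 14.** *If Lemma 9(a) holds, there are $\tilde O(K)$ configurations.*

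*Proof.* The last set $X_i$ is nonempty and omits its anchor, so the cut of the configuration splits its site. Given the cut, there are $O(\log m)$ choices for this site. The site determines $X_i$, as the set of vertices of the region on the side opposite to the anchor. Remove $X_i$ and repeat. ∎

For an $s$-$t$ cut $Z\subseteq\{s\}\cup O$, define

$$F(Z)=\min_{\pi\subseteq W}c(Z\cup\pi).$$

This function is submodular. It is evaluated in one step by a minimum $s$-$t$ cut computation on $|W|+2$ vertices. We can also list all $\pi$ with $Z\cup\pi$ light, at one step each, by branching on the vertices of $W$ and testing each branch with such a computation.

We build configurations from smaller ones, much as the Apriori algorithm builds itemsets [2].

---
**Algorithm 2** List Light $s$-$t$ Cuts of an Instance

1. Sample a base box and layers by Lemma 9. Use Lemma 10 to list the base members with $F\le x$, and sort them by $F$. From them obtain the list $L_\emptyset$ of all $\emptyset$-configurations.
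2. For each layer $i$, let $L_{\{i\}}$ contain the configurations found as follows.
   * (a) For each $\pi$ that occurs at least $\sqrt m$ times in $L_\emptyset$, prepare the base box for $P=\pi$. Apply Lemma 12(a) to every site of layer $i$. If $W=\emptyset$, do this for $\pi=\emptyset$ regardless of the count, and skip (b) and (c).
   * (b) Let $X_0$ be the first base member in the sorted list. For each site of layer $i$ that it does not split, use Lemma 10 to list the members $Y$ with $F(X_0\triangle Y)\le x$. For each $Y$, list all $\pi$ that make $\pi\cup(X_0\triangle Y)$ light.
   * (c) Repeat (b) for each of the next $\lceil\sqrt m\rceil$ base members, using *trimmed* sites. A trimmed site keeps only the coordinate positions used by members $Y$ with $c(Y)\le x$. Sites without such a member are dropped.
3. Process the sets $I$ with $|I|\ge2$ in order of size. Let $i<i'$ be the two largest elements of $I$, and let $J=I\setminus\{i,i'\}$. Group $L_{J\cup\{i\}}$ and $L_{J\cup\{i'\}}$ by their $J$-prefix. Suppose a prefix $Q$ has $a$ extensions in the first list and $a'$ in the second.
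   * (a) If $\min\{a,a'\}\le\sqrt m$, test all $aa'$ pairs.
   * (b) Otherwise apply Lemma 13 to the cut of $Q$ and layers $i,i'$.

   Put the $I$-configurations found in $L_I$.
4. Output the cuts of all configurations in the lists.
---

**Lemma 15.** *With high probability, Algorithm 2 takes $\tilde O(m+K\sqrt m)$ steps. Each light $s$-$t$ cut is output with probability $1/\tilde O(1)$.*

*Proof.* We first bound the time. Step 1 takes $\tilde O(m+K)$ steps. Step 2(a) handles at most $1+K/\sqrt m$ sets $\pi$, at $\tilde O(m)$ steps each, apart from work proportional to configurations.

The trimmed sites are found by Lemma 10. They have $O(K)$ positions in total, since the light members of a layer are distinct light cuts. Steps 2(b) and 2(c) therefore take $\tilde O(m+K\sqrt m)$ steps, plus work proportional to the triples $(\pi,X_0,Y)$ listed. The argument of Proposition 14 bounds the number of triples by $\tilde O(K)$.

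In step 3(a) we have $aa'\le(a+a')\sqrt m$. In step 3(b) we have $m\le a\sqrt m$, and both $N_1$ and $N_2$ count configurations with prefix $Q$. Summing over $Q$ and using Proposition 14 gives the bound.

Now fix a light $s$-$t$ cut $S$ for which Lemma 9(b) succeeds. By (2) and Lemma 8, the sequence $(\pi,X_0,(X_i)_{i\in I})$ is a configuration for every $I$. We show by induction that it lies in $L_I$. This is clear for $I=\emptyset$.

Let $I=\{i\}$. Then $S_\emptyset$ is very light. If step 2(a) handles $\pi$, it finds the configuration. Suppose it does not. Put $\omega=w(O,W)\le y/16$. For every base member $X$ and every $\pi'\subseteq W$,

$$0\le c(X\cup\pi')-c_0(X)-c_1(\pi')\le\omega.$$

Here $c_0$ counts cut edges within $\{s,t\}\cup O$, and $c_1$ counts cut edges that touch $W$ but not $O$. Hence $F(X)\le F(X_0)$ implies $c_0(X)\le c_0(X_0)+\omega$, and then

$$c(X\cup\pi)\le c(S_\emptyset)+2\omega\le x.$$

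Since $\pi$ occurs fewer than $\sqrt m$ times in $L_\emptyset$, the member $X_0$ is among the first $\sqrt m$ in the sorted list. If it is the first, step 2(b) finds the configuration.

Otherwise let $X^*$ be the first. Then $X_0\triangle X^*$ is a nonempty subset of $O$, so

$$y\le c_0(X_0)+c_0(X^*)\le2c_0(X_0)+\omega.$$

Thus $c(S_\emptyset)\ge(y-\omega)/2\ge\eta y$. By (2), $c(X_i)\le c(S_{\{i\}})-c(S_\emptyset)+\eta y\le x$. So $X_i$ survives trimming, and step 2(c) finds the configuration.

Finally let $|I|\ge2$. By induction, the configurations for $J\cup\{i\}$ and $J\cup\{i'\}$ are in their lists, and both have very light cuts. Neither site is split by $S_J$, and $X_i$ does not split the site of $X_{i'}$. So either branch of step 3 finds the pair $(X_i,X_{i'})$. ∎

Repeating Algorithm 2 a polylogarithmic number of times finds all light $s$-$t$ cuts with high probability. This gives our first theorem.

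**Theorem 16.** *Fix $\alpha\ge1$. Given a weighted undirected graph and $x\le\alpha\lambda$, the $K$ cuts of weight at most $x$ can be listed in $\tilde O(m+K\min\{\sqrt m,\sqrt K\})$ time with high probability. If $\alpha<3$, the time is $\tilde O(m+K)$.*

*Proof.* Compute $y=\lambda$ in near-linear time [18]. Let $t$ be any vertex, let $O$ be the other vertices, let $s$ be a new isolated vertex, and let $W=\emptyset$. This is an instance.

In Algorithm 1, the only neighbor of $s$ is always $t$. So the decomposition has $X_0=\{s\}$, and we may use the base box with this single member. Then $L_\emptyset$ has one element, and steps 1 and 2 of Algorithm 2 take $\tilde O(m+K)$ time. For $|I|=2$ there is only one prefix, and we always use step 3(b). This also takes $\tilde O(m+K)$ time.

If $\alpha<3$, choose $\eta$ so that $3(1-\eta)>\alpha$. Repeated use of (2) gives $c(S)\ge j(1-\eta)\lambda$. A successful trial therefore has $j\le2$, and we discard all trials with more layers.

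For general $\alpha$ and $|I|\ge3$, there is a second way to perform step 3. Form a tripartite graph whose nodes are $J$-configurations, members of layer $i$, and members of layer $i'$. Its edges are the entries of $L_{J\cup\{i\}}$, $L_{J\cup\{i'\}}$ and $L_{\{i,i'\}}$. It has $\mu=\tilde O(K)$ edges. By the induction in Lemma 15, the configuration we seek is a triangle.

All triangles can be listed and tested in $\tilde O(\mu^{3/2})$ time [11]. Use this method when $\mu\le m$. Otherwise $m=\tilde O(K)$, and the original step 3 meets the bound. ∎

## 8 The Smallest Cuts of an Arbitrary Graph

In general, the $K$-th smallest cut may weigh far more than any constant times $\lambda$. However, a graph with few light cuts has few weakly connected parts. We use this to reduce to a small number of instances.

Let $x$ be a threshold, let $K\le m^{O(1)}$ be a proposed bound on the number of light cuts, and let $b$ be a large constant integer. For $i=1,\dots,b+1$, put $y_i=x/(4b^i)$. Let $\mathcal P_i$ be the partition obtained by repeatedly splitting a part along a cut of weight less than $y_i$ in its induced subgraph. The final parts are the $y_i$-strong components of Benczúr and Karger [8]. A $y_i$-edge-connected induced subgraph is never split, so $\mathcal P_i$ refines $\mathcal P_{i+1}$.

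Suppose the splitting has reached $r$ parts. The weight between them is less than $ry_i$, so at least $r/2$ parts have weight at most $4y_i$ as cuts of $G$. The union of any $b^i$ of these is light. If there are at most $K$ light cuts, then $\binom{\lceil r/2\rceil}{b^i}\le K$, and hence

$$r\le2b^iK^{1/b^i}.\tag{5}$$

---
**Algorithm 3** List the Light Cuts of $G$

1. Compute $\mathcal P_1,\dots,\mathcal P_{b+1}$ by repeated minimum cuts. Abort if (5) fails.
2. For each $i=1,\dots,b$, put $\tau=b^{i+1}$, $y=y_{i+1}$ and $k=160\tau/b$. Call an edge *weak* if it joins different parts of $\mathcal P_{i+1}$. Repeat the following $O(\log m)$ times.
   * (a) Use Lemma 3 to sample a tree in each part of $\mathcal P_i$, with parameter $y_i$. Contract these parts, and sample a tree in each part of $\mathcal P_{i+1}$, with parameter $y$. Together these edges give a spanning tree of each part of $\mathcal P_{i+1}$.
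   * (b) List each of these trees in preorder. Make its first vertex an interval by itself. Greedily divide the rest into intervals that are single vertices or have total weak weighted degree at most $y/(32k)$. Concatenate the lists.
   * (c) Consider labelings of the intervals by *in*, *out*, *open* and *free*. Try all labelings in which the label changes at most $6k$ times, at most $2k$ intervals are open, no single-vertex interval is open, and each part is entirely free or has no free interval.
   * (d) For each labeling, contract the *in* vertices to $s$ and the *out* vertices to $t$, using an isolated vertex if there are none. Contract each free part to a vertex of $W$. Let $O$ be the open vertices. Run Algorithm 2 a polylogarithmic number of times.
---

**Lemma 17.** *Unless it aborts, Algorithm 3 outputs any fixed light cut with high probability. If there are at most $K$ light cuts, then with high probability it does not abort and takes $\tilde O((m+K\sqrt m)K^{C/b})$ time, where $C$ is an absolute constant.*

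*Proof.* Each graph in step 2(d) is an instance with $\alpha=4\tau$ and $\eta=1/4$. Indeed, a nonempty $D\subseteq O$ meets some part of $\mathcal P_{i+1}$ and misses its first vertex. That part is $y$-edge-connected, which gives condition 1 of Definition 1. All edges from $O$ to $W$ are weak, so their weight is at most $2k\cdot y/(32k)=y/16$. This gives condition 2.

Fix a light cut $S$. Let $E_i$ be the set of edges inside a part of $\mathcal P_{i+1}$ but not inside a part of $\mathcal P_i$. These $b$ sets are disjoint, so $w(E_i\cap\partial S)\le x/b$ for some $i$. For this $i$, Lemma 3 bounds the expected number of tree edges in $\partial S$ by

$$10\left(\frac{x}{by}+\frac{x/b}{y}\right)=\frac{80\tau}{b}=\frac k2.$$

So with high probability some repetition has at most $k$ such edges. Then $S$ splits at most $k$ parts. Subtrees are intervals in preorder, so membership in $S$ changes at most $2k$ times within the lists.

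Label the unsplit parts free. Label every other interval in, out or open, according to whether $S$ contains, avoids or splits it. Each change of membership causes at most two changes of label, and so do the ends of each split part. This labeling is therefore tried. It turns $S$ into a light $s$-$t$ cut, which is found by Lemma 15.

For the time, (5) shows that step 1 makes $O(K^{1/b})$ minimum cut computations. Let $r=|\mathcal P_{i+1}|=O(K^{1/\tau})$. The weak edges weigh less than $ry$ in total, so there are $O(kr)$ intervals. The number of labelings is thus

$$O(kr)^{6k+1}=O\big(K^{(6k+1)/\tau}\big)=O\big(K^{961/b}\big).$$

Each instance has $|W|=O(K^{1/b})$ and at most $4K$ light cuts. Lemma 15 now gives the bound. ∎

In the final theorem we count cuts in the usual way, as unordered partitions into two nonempty sides.

**Theorem 18.** *For every fixed $\epsilon>0$, the $K$ smallest cuts of a weighted undirected graph can be listed in order of weight in $O((m+K\sqrt m)^{1+\epsilon})$ time with high probability.*

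*Proof.* If $K\ge m^{3/\epsilon}$, the algorithm of [32] already takes $O(K^{1+\epsilon})$ time. So assume $K\le m^{O(1)}$.

We break ties by a variant of the isolation lemma [25]. Replace $w(e)$ by $(mN+1)w(e)+\rho_e$, where the $\rho_e$ are independent and uniform in $\{1,\dots,N\}$. Strict inequalities between cuts are preserved.

Suppose the $K$-th and $(K+1)$-st cuts now have the same weight $v$. They differ in some edge $e$. Then $v$ is among the $K$ smallest weights of cuts avoiding $e$. Also, $v-\rho_e$ is among the $K$ smallest weights of cuts containing $e$, computed without $\rho_e$. Neither list depends on $\rho_e$, so a tie has probability at most $mK^2/N$. Take $N$ to be a large polynomial in $m$. With high probability, exactly $K$ cuts have weight at most that of the $K$-th.

To test a threshold $x$, run Algorithm 3 with the bound $2K+2$ on light vertex sets. Abort if it exceeds the time of Lemma 17. Declare $x$ large if the run aborts or finds at least $K$ distinct cuts. If fewer than $K$ cuts are light, then with high probability $x$ is not declared large. If at least $K$ are light, fix $K$ of them. With high probability the run either aborts or finds them all.

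Binary search therefore finds the weight of the $K$-th cut in $O(\log m)$ tests. One more run at that threshold lists the cuts, and we sort them. Choosing $b>2C/\epsilon$ gives the bound. ∎

## 9 Optimality

The following reduction uses the familiar device of making all weighted degrees equal.

**Proposition 19.** *Fix $j\ge3$. Finding $j$ vertices that induce the largest total weight in an $n$-vertex graph reduces, in $O(n^2)$ time, to listing the $K=O(n^{j-1})$ smallest cuts of a graph with $m=O(n^2)$ edges. All these cuts have weight at most $j\lambda$.*

*Proof.* Let $D=4w(E)+1$. Add a vertex $t$, joined to each old vertex by an edge that raises its weighted degree to $D$. A set $S$ of old vertices has cut weight $|S|D-2w(E[S])$, which lies in the interval $((|S|-\frac12)D,\,|S|D]$. Thus $\lambda=D$, and cuts are ordered first by $|S|$. The cut of rank $1+\sum_{1\le i<j}\binom ni$ is a heaviest set of $j$ vertices. ∎

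At these parameters $K\sqrt m=O(n^j)$, the cost of exhaustive search for a $j$-clique. For $j=3$ we also have $K^{3/2}=O(n^3)$. The threshold problem of Theorem 16 is equally hard. With unit weights and $x=3D-6$, the graph is triangle-free exactly when no set of three old vertices is light. In that case there are only $O(n^2)$ light cuts, so a run with a time limit decides the question.

Hence a polynomial improvement of either square root, or time $\tilde O(m+K)$ at $\alpha=3$, gives truly subcubic triangle detection. If the algorithm is combinatorial, it gives a truly subcubic combinatorial algorithm for Boolean matrix multiplication [30], which is conjectured not to exist. This does not rule out improvements through fast matrix multiplication, which has recently given subcubic algorithms even for weighted triangle problems [3].

## 10 Conclusion

Karger's tree-based approach extends from one minimum cut to the $K$ smallest cuts, at about $\sqrt m$ time per cut. For fixed $\alpha<3$, the cuts of weight at most $\alpha\lambda$ cost only polylogarithmic time each. At $3\lambda$, three nearly independent sets can combine into one cut, and the problem contains triangle detection.

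Our bounds are amortized over the output and are not bounds on delay. The hidden powers of $\log m$ grow very quickly with $\alpha$ and $1/\epsilon$, so the algorithms are not practical as stated. We do not know whether they can be made deterministic, or whether the $K^{3/2}$ bound of Theorem 16 holds without a bound on $\alpha$.

## A Sampling a Spanning Tree

We use two published facts.

The first is Karger's sampling theorem [16]. Suppose unit edges are present independently, and every cut has expected size at least $L$, a sufficiently large multiple of $\log m$. Then with high probability every cut is within a factor $2$ of its expectation.

The second is greedy tree packing [33], in the form given in [9, Algorithm 1]. In an unweighted multigraph with minimum cut $\kappa$, it builds a fractional packing of spanning trees of total weight at least $0.4\kappa$. Each iteration computes one minimum spanning tree and adds weight $\Omega(1/\log m)$. No edge carries weight more than $1$.

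*Proof of Lemma 3.* Cap all edge weights at $y$. The minimum cut remains at least $y$. Replace each edge $e$ by $L$ unit copies, and keep each independently with probability $\min\{w(e),y\}/y$. Condition on the event of the sampling theorem. The sampled graph then has minimum cut at least $L/2$, and every cut $S$ has at most $2Lc(S)/y$ edges.

Run the packing algorithm until the total weight reaches $L/5$. This takes $O(\log^2m)$ iterations. Choose a tree $T$ with probability proportional to its weight. Since $T$ lies in the sampled graph, the bound on cuts follows.

Given the sampled graph, $T$ uses $e$ with probability at most $5/L$ times the number of copies of $e$ kept. The event we conditioned on has probability at least $1/2$, so the conditional expectation of that number is at most $2Lw(e)/y$. Hence $e\in T$ with probability at most $10w(e)/y$. ∎
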